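\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\k}{\Bbbk}
\newcommand{\Si}{\mathfrak S}
\newcommand{\G}{\Gamma}
\newcommand{\J}{\mathcal J}
\newcommand{\Mat}{\mathrm M}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\st}{\mathtt{St}}
\newcommand{\Tab}{\mathtt{Tab}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bL}{{\boldsymbol\Lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Cellularity via leading terms]
{Cellularity of generalized Schur algebras\\ via leading terms of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

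\begin{document}

\begin{abstract}
We give a short, self-contained proof of Axtell's theorem that the
generalized Schur algebras of a cellular algebra $A$ are cellular.
It rests on one formula for the leading term of a minor, uses no
straightening relations, and works over any commutative ring.
The generalized Cauchy decomposition and the cellularity of
$A\wr\Si_d$ are obtained as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a cellular algebra \cite{GL} over a commutative ring $\k$,
and consider the generalized Schur algebras
\[ S^A(n,d)=\big(\Mat_n(A)^{\otimes d}\big)^{\Si_d} \]
of Evseev and Kleshchev \cite{EK}. For $A=\k$, the codeterminants of
J.~A.~Green \cite{Green} form a cellular basis, and Kleshchev and Muth
\cite{KM} extended codeterminants to a class of quasi-hereditary
algebras. Axtell \cite{Ax} proved that $S^A(n,d)$ is cellular for every
cellular $A$, when $\k$ is a noetherian domain. His proof, the only one
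we know in this generality, takes as input the standard basis theorem
for Weyl modules \cite{ABW} and the Cauchy filtration of Hashimoto and
Kurano \cite{HK}. It lifts this filtration through a second one, induced
by a cell chain of $A$, and then applies a criterion of K\"onig and Xi
\cite{KX}.
\smallskip

In this paper we prove the theorem without any of these results
(Theorem~\ref{thm:cellular}). A cellular basis of $A$ presents each
$x\in A$ as a list of square matrices, one for each cell. Symmetric
tensors are dual to polynomials in the entries of these matrices, and our
cellular basis is the dual of the basis of standard products of minors.
To see this, we write $x$ as a sum of rank one matrices, each weighted by
its own indeterminate, and find the leading term of a minor of $ax$ for
$a\in A$ (Lemma~\ref{lem:lead}). For $a=1$, this formula and a count of
tableaux show that we have a basis. For general $a$, the same formula
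gives the multiplication axiom. The axiom on the involution says only
that a determinant is unchanged by transposition. All the cells of $A$
are treated at once, and the case $A=\k$ is not assumed.
\smallskip

Several of the ingredients are classical. The basis of standard products
of minors, or bideterminants, is that of Doubilet, Rota and Stein
\cite{DRS}; for its filtration by shapes see \cite{DEP}. Our substitution
and our proof of linear independence are adapted from Swan
\cite[Section~5]{Swan}, who treats one generic matrix. The count of
tableaux is Knuth's \cite{Knuth}, and its relevance to bideterminants is
well known \cite{BC}. Oehms \cite{Oehms} dualized bideterminants to obtain
cellular bases of symplectic Schur algebras. What we add is the
observation that Swan's computation survives multiplication by $a$,
because everything that $a$ carries from one cell into another is of
lower order. The multiplication axiom can then be read off from a single
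coefficient, with no straightening.
\smallskip

The argument applies to filtered bimodules, so it also yields the other
main result of \cite{Ax}, the generalized Cauchy decomposition
(Corollary~\ref{cor:Cauchy}), and the explicit basis given there
(Remark~\ref{rem:z}). Example~\ref{ex:zig} works out a zig-zag algebra.
Finally, Corollary~\ref{cor:wreath} recovers the cellularity of
$A\wr\Si_d$, proved by Geetha and Goodman \cite{GG} for cyclic cellular
$A$, and by R.~Green \cite{RGr} and Axtell without that hypothesis.

\section{Preliminaries}

Throughout, $\k$ is any commutative ring and $d\geq0$ is an integer.
Algebras are unital, associative, and finitely generated projective over
$\k$. Scalars are extended to polynomial rings over $\k$ without change
of notation.

\subsection{Divided powers}\label{ss:divided}
For a $\k$-module $M$, put $\G^dM=(M^{\otimes d})^{\Si_d}$. If $A$ is an
algebra, then $\G^dA$ is a subalgebra of $A^{\otimes d}$, and
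$S^A(n,d)=\G^d\Mat_n(A)$. If $M$ is an $A$-module, then $\G^dA$ acts on
$\G^dM$ factor by factor, so that
$a^{\otimes d}x^{\otimes d}=(ax)^{\otimes d}$.
\smallskip

Suppose $M$ has a finite basis $\{e_b\}$. Its \emph{generic element} is
$x=\sum x_be_b$, where the $x_b$ are indeterminates. The coefficients of
the monomials in $x^{\otimes d}$ are the orbit sums of the tensors
$e_{b_1}\otimes\dots\otimes e_{b_d}$, and these form a basis of $\G^dM$.
Hence every basis $\{f_i\}$ of the module $\k[x]_d$ of forms of degree
$d$ determines a \emph{dual basis} $\{C_i\}$ of $\G^dM$ by the equation
\[ x^{\otimes d}=\sum_i f_i(x)\,C_i. \]
If $M$ is only a direct summand of such a free module, we call the
projection of $x$ to $M$ generic. The coefficients of its $d$-th tensor
power still span $\G^dM$.

\subsection{Tableaux}
A \emph{tableau} is a filling of the Young diagram of a partition by
positive integers. It is \emph{standard} if its entries increase weakly
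along rows and strictly down columns. We need one enumerative fact. For
completeness we include its proof by Fomin's local rule \cite{Fomin}; see
also \cite{Hopkins}.

\begin{lemma}[\cite{Knuth}]\label{lem:count}
The number of pairs of standard tableaux of a common shape of size $d$,
with entries at most $m$ and at most $n$ respectively, equals the number
of monomials of degree $d$ in $mn$ variables.
\end{lemma}

\begin{proof}
For partitions with
$\lambda_1\geq\alpha_1\geq\lambda_2\geq\alpha_2\geq\cdots$, call
$\alpha\nearrow\lambda$ an up step and $\lambda\searrow\alpha$ a down
step. Record a standard tableau by the shapes filled by its entries
$\leq p$, for $p=0,1,2,\dots$. A pair as above then becomes a walk from
$\varnothing$ to $\varnothing$, with $m$ up steps followed by $n$ down
steps, whose up steps add $d$ boxes in all.

For fixed $\alpha,\beta$, the formulas
\[
c=\lambda_1-\max(\alpha_1,\beta_1),\qquad
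\mu_i=\max(\alpha_{i+1},\beta_{i+1})+\min(\alpha_i,\beta_i)-\lambda_{i+1}
\]
give a bijection from peaks $\alpha\nearrow\lambda\searrow\beta$ to
valleys $\alpha\searrow\mu\nearrow\beta$ paired with an integer $c\geq0$.
Indeed, $\lambda_{i+1}$ and $\mu_i$ both range freely from
$\max(\alpha_{i+1},\beta_{i+1})$ to $\min(\alpha_i,\beta_i)$. Summing
gives $|\beta|-|\mu|=|\lambda|-|\alpha|-c$, so the new up step adds $c$
fewer boxes than the old one. After $mn$ such exchanges, made in a fixed
order, all down steps come first, which forces the walk to be constant.
What remains is a list of $mn$ nonnegative integers with sum $d$.
\end{proof}

\section{Bideterminants and Cauchy Decompositions}\label{S:Cauchy}

\subsection{Filtered bimodules}
Let $A,B$ be algebras, and let $0=J_0\subset\dots\subset J_r=J$ be a
chain of $(A,B)$-bimodules with
\[ J_j/J_{j-1}\cong U_j\otimes V_j, \]
where $U_j=\k^{m_j}$ is a left $A$-module and $V_j=\k^{n_j}$ is a right
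$B$-module. Choose $\k$-linear splittings, so that
$J=\bigoplus_jU_j\otimes V_j$ as a $\k$-module. An element $x\in J$ is
then a list of $m_j\times n_j$ matrices $x^{(j)}$, its \emph{blocks}, and
\begin{equation}\label{eq:action}
a(u\otimes v)\equiv(au)\otimes v\pmod{J_{j-1}}
\qquad(a\in A,\ u\in U_j,\ v\in V_j).
\end{equation}

Put $l_j=\min(m_j,n_j)$. Let $\bL$ be the set of multipartitions
$\bl=(\lambda^{(1)},\dots,\lambda^{(r)})$ of total size $d$ in which
$\lambda^{(j)}$ has at most $l_j$ parts. Write $\Tab_\bl(U)$ for the set
of $r$-tuples of tableaux whose $j$-th component has shape
$\lambda^{(j)}$ and entries at most $m_j$. Those with standard components
form a nonempty subset $\st_\bl(U)$. Define $\Tab_\bl(V)$ and
$\st_\bl(V)$ with $n_j$ in place of $m_j$. A \emph{standard pair} of
shape $\bl$ is an element of $\st_\bl(U)\times\st_\bl(V)$.
\smallskip

For $1\leq j\leq r$ and $1\leq i\leq l_j$, take generic elements $u_{ji}$
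of $U_j$ and $v_{ji}$ of $V_j$, with independent coordinates $u_{ji}(p)$
and $v_{ji}(q)$. For $P\in\Tab_\bl(U)$ and $Q\in\Tab_\bl(V)$, define
\begin{gather*}
f_{P,Q}(x)=\prod\det\big(x^{(j)}_{p_i,q_k}\big)_{i,k=1}^h,\\
g_P(u)=\prod\det\big(u_{ji}(p_k)\big)_{i,k=1}^h,\qquad
g_Q(v)=\prod\det\big(v_{ji}(q_k)\big)_{i,k=1}^h.
\end{gather*}
Each product runs over the columns of $\bl$. Here $j$ is the component
containing the column, $h$ is its height, and $p_1,\dots,p_h$ and
$q_1,\dots,q_h$ are its entries in $P$ and $Q$. We write $g_P(au)$ for
the result of replacing every $u_{ji}$ by $au_{ji}$.

\subsection{Leading terms}
Take further indeterminates $t_{ji}$ and set
\[
X=\sum_{j,i}t_{ji}\,u_{ji}\otimes v_{ji},\qquad
t^\bl=\prod_{j,i}t_{ji}^{\lambda^{(j)}_i}.
\]
Fix a total order on the monomials in $t$, compatible with
multiplication, such that
\[ t_{11}>t_{12}>\dots>t_{21}>t_{22}>\cdots. \]
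The lexicographic order will do. Order $\bL$ by putting $\bl<\bmu$ when
$t^\bl<t^\bmu$.

\begin{lemma}\label{lem:lead}
For $a\in A$, $P\in\Tab_\bl(U)$ and $Q\in\Tab_\bl(V)$, we have
\[
f_{P,Q}(aX)=t^\bl\,g_P(au)\,g_Q(v)+(\text{terms lower in }t).
\]
\end{lemma}

\begin{proof}
As the order is multiplicative, it is enough to treat one column, say of
height $h$ in component $j$. By \eqref{eq:action},
\[
(aX)^{(j)}=\sum_i t_{ji}\,(au_{ji})\otimes v_{ji}
+\sum_{j'>j}\sum_i t_{j'i}\,Y_{j'i}
\]
for some matrices $Y_{j'i}$ not involving $t$. An $h\times h$ minor of
this matrix is homogeneous of degree $h$ in $t$, and involves no variable
greater than $t_{j1}$. It has degree at most one in each $t_{ji}$,
because the columns of $(au_{ji})\otimes v_{ji}$ are multiples of a
single vector. So if one of its monomials in $t$ is written as a weakly
decreasing product of variables, the $i$-th factor is at most $t_{ji}$.
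Thus no monomial exceeds $t_{j1}\cdots t_{jh}$.

To find the coefficient of $t_{j1}\cdots t_{jh}$, set the other variables
$t$ to zero. The submatrix in question becomes the product of three
$h\times h$ matrices,
\[
\big((au_{ji})(p_k)\big)_{k,i}\cdot
\mathrm{diag}(t_{j1},\dots,t_{jh})\cdot
\big(v_{ji}(q_k)\big)_{i,k},
\]
and we take determinants.
\end{proof}

\begin{lemma}\label{lem:indep}
For each $\bl\in\bL$, the polynomials $g_S(u)$ with $S\in\st_\bl(U)$ are
linearly independent over any commutative coefficient ring. So are the
$g_T(v)$ with $T\in\st_\bl(V)$, and hence so are the products
$g_S(u)g_T(v)$.
\end{lemma}

\begin{proof}
Order the monomials in $u$ lexicographically, with
$u_{11}(1)>u_{11}(2)>\dots>u_{12}(1)>\cdots$. Since the columns of $S$
increase, the leading term of each determinant in $g_S(u)$ is its
diagonal term. So $g_S(u)$ has leading coefficient $1$ and leading
monomial $u^S=\prod u_{ji}(p)$, with one factor for each entry $p$ in row
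$i$ of component $j$. Since the rows of $S$ weakly increase, $u^S$
determines $S$. The same argument applies to $g_T(v)$.
\end{proof}

\begin{proposition}\label{prop:basis}
Let $x$ be the generic element of $J$.
\begin{enumerate}
\item Let $F=\sum c_{S,T}f_{S,T}$ be a $\k$-linear combination over
standard pairs, and suppose $\bmu$ is the greatest shape for which some
$c_{S,T}\neq0$. Then $t^\bmu$ has nonzero coefficient in $F(X)$.
\item The $f_{S,T}$ indexed by standard pairs form a basis of $\k[x]_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lead} with $a=1$, the coefficient in (1) is
$\sum c_{S,T}\,g_S(u)g_T(v)$, summed over the pairs of shape $\bmu$. This
is nonzero by Lemma~\ref{lem:indep}.

For (2), consider the integer matrix expressing the $f_{S,T}$ in terms of
monomials. It is square, by Lemma~\ref{lem:count} applied to each block.
It is nonsingular modulo every prime $p$, by (1) for
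$A=B=\k=\mathbb F_p$. Its determinant is therefore $\pm1$.
\end{proof}

\subsection{The dual basis}
As in Section~\ref{ss:divided}, we now obtain a basis $\{C_{S,T}\}$ of
$\G^dJ$, indexed by standard pairs, from the equation
\begin{equation}\label{eq:dual}
x^{\otimes d}=\sum_{(S,T)}f_{S,T}(x)\,C_{S,T}.
\end{equation}
Let $\J_{\geq\bl}$ and $\J_{>\bl}$ be the spans of the basis elements of
shape $\geq\bl$ and $>\bl$.

\begin{theorem}\label{thm:action}
Let $\xi\in\G^dA$ and $\bl\in\bL$. There are scalars $r_\xi(P,S)$,
independent of $T$, such that for all standard pairs $(S,T)$ of shape
$\bl$,
\[
\xi\,C_{S,T}\equiv\sum_{P\in\st_\bl(U)}r_\xi(P,S)\,C_{P,T}
\pmod{\J_{>\bl}}.
\]
\end{theorem}

\begin{proof}
Let $a\in A$, $\bmu\in\bL$, $P\in\Tab_\bmu(U)$ and $Q\in\st_\bmu(V)$.
Expand
\[ f_{P,Q}(ax)=\sum_{(S,T)}c^{P,Q}_{S,T}\,f_{S,T}(x) \]
in the standard basis, and substitute $x=X$. By Lemma~\ref{lem:lead}, the
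left side has no term above $t^\bmu$. Proposition~\ref{prop:basis}(1)
then shows that $c^{P,Q}_{S,T}=0$ when $(S,T)$ has shape greater than
$\bmu$. Comparing coefficients of $t^\bmu$, we get
\[
g_P(au)\,g_Q(v)=\sum_{(S,T)\text{ of shape }\bmu}
c^{P,Q}_{S,T}\,g_S(u)\,g_T(v).
\]
By Lemma~\ref{lem:indep}, used first over $\k[u]$ and then over $\k$, the
coefficients in this sum are $c^{P,Q}_{S,T}=\delta_{Q,T}\,\rho_a(P,S)$,
where the $\rho_a(P,S)$ are the unique scalars with
\begin{equation}\label{eq:rho}
g_P(au)=\sum_{S\in\st_\bmu(U)}\rho_a(P,S)\,g_S(u).
\end{equation}

Now expand both sides of $a^{\otimes d}x^{\otimes d}=(ax)^{\otimes d}$ by
\eqref{eq:dual}. This shows that, for a standard pair $(P,Q)$, the
coefficient of $C_{P,Q}$ in $a^{\otimes d}C_{S,T}$ is $c^{P,Q}_{S,T}$.
The theorem follows for $\xi=a^{\otimes d}$, with $r_\xi=\rho_a$.

Finally, $\k$ was arbitrary, and the $C_{S,T}$ are unchanged by extension
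of scalars. We may therefore work over a polynomial ring and take $a$ to
be generic. The coefficients of $a^{\otimes d}$ span $\G^dA$, so
comparing coefficients gives the result for all $\xi$.
\end{proof}

\subsection{Weyl modules}
This subsection identifies the factors of the filtration. It is not used
in Section~\ref{S:cellular}. With $j$ and $h$ attached to each column of
$\bl$ as before, put
\[
w(u)=\bigotimes_{\text{columns}}u_{j1}\wedge\dots\wedge u_{jh}
=\sum_Pg_P(u)\,e_P.
\]
Here $P$ runs over the elements of $\Tab_\bl(U)$ with strictly increasing
columns, and the $e_P$ are the usual basis of
$\bigotimes\bigwedge^hU_j$. The \emph{generalized Weyl module}
$W_\bl(U)$ is the span of the coefficients of $w(u)$, viewed as a
polynomial in $u$. It is a $\G^dA$-module, with
$a^{\otimes d}w(u)=w(au)$. Define the right $\G^dB$-module $W_\bl(V)$
in the same way.

For $r=1$, this is the image of the canonical map
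$\bigotimes_i\G^{\lambda_i}U\to\bigotimes\bigwedge^hU$, which is the Weyl
module of \cite[Definition~II.1.4]{ABW}. In general it is
$\bigotimes_jW_{\lambda^{(j)}}(U_j)$, since the basis $\{w_S\}$ below is
the tensor product of the corresponding bases of the factors.

\begin{corollary}[{\cite[Section~5]{Ax}}]\label{cor:Cauchy}
The $\J_{\geq\bl}$ form a filtration of $\G^dJ$ by
$(\G^dA,\G^dB)$-bimodules, with factors
\[ \J_{\geq\bl}/\J_{>\bl}\cong W_\bl(U)\otimes W_\bl(V). \]
\end{corollary}

\begin{proof}
By \eqref{eq:rho} with $a=1$, we can write
$w(u)=\sum_{S\in\st_\bl(U)}g_S(u)\,w_S$, where $w_S-e_S$ is a combination
of the $e_P$ with $P$ not standard. So the $w_S$ are linearly
independent, and their span contains $W_\bl(U)$. Let $w'_S\in W_\bl(U)$
be the coefficient of $u^S$ in $w(u)$. By the proof of
Lemma~\ref{lem:indep}, the $w'_S$ and the $w_S$ are related by a
unitriangular matrix, so both are bases of $W_\bl(U)$.

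From $a^{\otimes d}w(u)=w(au)$ and \eqref{eq:rho} we get
$a^{\otimes d}w_S=\sum_{P\in\st_\bl(U)}\rho_a(P,S)\,w_P$. Taking $a$
generic and comparing with Theorem~\ref{thm:action}, we see that
$C_{S,T}\mapsto w_S\otimes w_T$ is an isomorphism of left modules.
Transposing all blocks and replacing $A$ by $B^{\mathrm{op}}$ gives the
same statements for the right action.
\end{proof}

\begin{remark}\label{rem:z}
The basis element $z_{S,T}$ of \cite{Ax} is the coefficient of
$t^\bl u^Sv^T$ in $X^{\otimes d}$. By \eqref{eq:dual} and
Lemma~\ref{lem:lead}, the coefficient of $t^\bl$ in $X^{\otimes d}$ lies
in $\J_{\geq\bl}$ and maps to $w(u)\otimes w(v)$. Thus $z_{S,T}$ maps to
$w'_S\otimes w'_T$. It follows that the $z_{S,T}$ form a basis which
defines the same filtration and also satisfies
Theorem~\ref{thm:action}. Transposing the blocks of $X$ interchanges $u$
and $v$, so in the setting of Theorem~\ref{thm:cellular} this basis is
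cellular as well. The order on $\bL$ used in \cite{Ax}, which compares
the sizes of the components first, is one of those allowed above.
\end{remark}

\section{Cellular Algebras}\label{S:cellular}

\subsection{Cellular bases}

\begin{definition}[\cite{GL}]
An algebra $A$ with an anti-involution $\tau$ is \emph{cellular} if there
are a finite poset $(I,\triangleright)$ and finite sets $M(j)$, for
$j\in I$, such that:
\begin{itemize}
\item[(C1)] $A$ has a basis $\{c^j_{s,s'}\mid j\in I,\ s,s'\in M(j)\}$;
\item[(C2)] $\tau(c^j_{s,s'})=c^j_{s',s}$;
\item[(C3)] for $a\in A$, we have
$a\,c^j_{s,s'}\equiv\sum_{s''}r_a(s'',s)\,c^j_{s'',s'}$ modulo basis
elements with upper index $\triangleright\,j$, where $r_a(s'',s)\in\k$ is
independent of $s'$.
\end{itemize}
\end{definition}

The matrices $r_a$ make $\k^{M(j)}$ a left $A$-module, the \emph{cell
module}. If $A$ is cellular, then so is
$\Mat_n(A)=\Mat_n(\k)\otimes A$, with anti-involution $\tr\otimes\tau$,
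where $\tr$ is the transpose. Indeed, take the sets
$\{1,\dots,n\}\times M(j)$ and the basis
$c^j_{(p,s),(q,s')}=E_{pq}\otimes c^j_{s,s'}$. The axioms follow at once
from the multiplication of matrix units.

\subsection{Generalized Schur algebras}

\begin{theorem}\label{thm:cellular}
Let $A$ be a cellular algebra over a commutative ring $\k$, with
anti-involution $\tau$. For all $n\geq1$ and $d\geq0$, the algebra
$S^A(n,d)$ is cellular with anti-involution
$(\tr\otimes\tau)^{\otimes d}$.
\end{theorem}

\begin{proof}
After replacing $A$ by $\Mat_n(A)$, we must show that $\G^dA$ is cellular
with anti-involution $\tau^{\otimes d}$. Number the elements of $I$ as
$1,\dots,r$, with greater elements first, and number each set $M(j)$.
Regard $c^j_{s,s'}$ as the $(s,s')$ matrix unit of the $j$-th block. By
(C3), Section~\ref{S:Cauchy} applies to $J=A$ and $B=\k$, with $J_j$ the
sum of the first $j$ blocks, $U_j$ the cell module, and $V_j=\k^{M(j)}$.

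Take the ordered set $\bL$, the sets $\st_\bl(U)=\st_\bl(V)$, and the
basis $\{C_{S,T}\}$ defined by \eqref{eq:dual}. Then (C1) holds, and (C3)
is Theorem~\ref{thm:action}. Since $\tau$ transposes every block, we have
$f_{S,T}(\tau x)=f_{T,S}(x)$. Therefore
\[
\sum f_{S,T}(x)\,\tau^{\otimes d}(C_{S,T})=(\tau x)^{\otimes d}
=\sum f_{T,S}(x)\,C_{S,T}.
\]
This gives $\tau^{\otimes d}(C_{S,T})=C_{T,S}$, which is (C2).
\end{proof}

\begin{example}\label{ex:zig}
The zig-zag algebra $Z$ of \cite[Section~6]{Ax} has rank $6$. In the
notation used there, its cellular basis falls into the blocks
\[
(a_{12}a_{21}),\qquad
\begin{pmatrix}e_1&a_{10}\\ a_{01}&a_{01}a_{10}\end{pmatrix},\qquad
(e_0).
\]
Let $d=2$, and write $x_{pq}$ for the coordinates on the middle block.
The standard $f_{S,T}$ are the $21$ quadratic monomials, except that
$x_{12}x_{21}$ is replaced by $x_{11}x_{22}-x_{12}x_{21}$. Put
$b\ast c=b\otimes c+c\otimes b$. Our cellular basis of $S^Z(1,2)$
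consists of $19$ orbit sums together with
\[
e_1\ast(a_{01}a_{10})+a_{10}\ast a_{01}
\qquad\text{and}\qquad -\,a_{10}\ast a_{01},
\]
which are dual to $x_{11}x_{22}$ and to the determinant, respectively.
\end{example}

\subsection{Wreath products}
Let $d\geq1$. The wreath product $A\wr\Si_d$ is
$A^{\otimes d}\otimes\k\Si_d$, with
$\sigma(a_1\otimes\dots\otimes a_d)\sigma^{-1}
=a_{\sigma^{-1}(1)}\otimes\dots\otimes a_{\sigma^{-1}(d)}$. Following
\cite{EK}, map it to $S^A(d,d)$ by
\[
(a_1\otimes\dots\otimes a_d)\,\sigma\ \longmapsto\
\sum_{\pi\in\Si_d}\ \bigotimes_{p=1}^d
\big(E_{\pi(p),\,\sigma^{-1}\pi(p)}\otimes a_{\pi(p)}\big).
\]
Multiplying matrix units shows that this map preserves products. The
image $e$ of $1$ is an idempotent fixed by the anti-involution. Now
$e\,\Mat_d(A)^{\otimes d}e$ is spanned by the tensors whose row indices
and column indices are both permutations of $1,\dots,d$, and $\Si_d$ acts
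freely on these pairs of sequences. Taking invariants, we see that the
map is an isomorphism onto $eS^A(d,d)e$.

\begin{corollary}\label{cor:wreath}
The wreath product $A\wr\Si_d$ of any cellular algebra $A$ is cellular.
\end{corollary}

\begin{proof}
Let $D=\mathrm{diag}(y_1,\dots,y_d)$, with the $y_p$ indeterminates. Left
multiplication by $D$ on $\Mat_d(A)$ scales row $(p,s)$ of each block by
$y_p$. So $f_{S,T}(Dx)=y^Sf_{S,T}(x)$, where $y^S$ is the product of the
$y_p$ over the entries $(p,s)$ of $S$. By \eqref{eq:dual},
$D^{\otimes d}C_{S,T}=y^SC_{S,T}$.

Since $e$ is the coefficient of $y_1\cdots y_d$ in $D^{\otimes d}$, the
product $eC_{S,T}$ equals $C_{S,T}$ if $y^S=y_1\cdots y_d$, and is zero
otherwise. By (C2), the same holds for $C_{S,T}\,e$ and $y^T$. Hence the
$C_{S,T}$ with $y^S=y^T=y_1\cdots y_d$ form a basis of $eS^A(d,d)e$. It
inherits (C2), and (C3) follows on multiplying by $e$ on both sides.
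\end{proof}

\end{document}
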